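\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exotic involutions from an explicit equivariant $h$-cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo and Tagliente proved that an involution of a non-spin $4$-manifold has infinitely many exotic copies if it has nonzero Real Seiberg--Witten degree and its fixed surface has simply connected complement. We give a short proof. The copies are obtained by tying a $2$-knot, together with its mirror image, into the branch surface. The standard slice ball of this sum gives an equivariant $h$-cobordism, so topological equivalence follows directly from the $s$-cobordism theorem. The same cobordism shows that the branch surfaces are topologically isotopic. With a $2$-knot of Kang, Park and Taniguchi as input, the proof also covers spin manifolds.
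\end{abstract}

\maketitle

\section{Introduction}

Throughout, $4$-manifolds are smooth and oriented, and involutions are smooth and preserve the orientation. Two involutions are \emph{topologically} or \emph{smoothly equivalent} when they are conjugate by an orientation-preserving homeomorphism or diffeomorphism, respectively. An \emph{exotic family} lies in one topological equivalence class and has no two members smoothly equivalent.

Work of Miyazawa \cite{Miy23} and Hughes--Kim--Miller \cite{HKM24} produced an infinite exotic family on $\CPbar$, detected by the Real Seiberg--Witten degree. Baraglia \cite{Bar26} obtained such families on the blow-ups of many manifolds with involution, and Jo and Tagliente \cite{JT26} found conditions under which no blow-up is needed. The purpose of this note is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
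Let $c$ be an involution of a closed $4$-manifold $X$ whose fixed locus $X^c$ is a nonempty surface with simply connected complement. Suppose that some Real spin$^c$ structure $\s$ has
\[
\frac{c_1(\s)^2-\sigma(X)}{8}=b_+(X)^{-c}\qquad\text{and}\qquad \deg_R(X,c,\s)\neq0 .
\]
Then $c$ belongs to an infinite exotic family $c=c_0,c_1,c_2,\dots$ of involutions of $X$ such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item if $n\geq1$, no symplectic form $\omega$ compatible with the orientation satisfies $c_n^*\omega=-\omega$;
\item for each $k\geq0$, the equivariant blow-ups $c_n\#k\kappa$, $n\geq0$, form an exotic family on $X\#k\CPbar$.
\end{enumerate}
\end{theorem}

Here $\kappa$ is complex conjugation, and the gauge-theoretic terms are recalled in Section~\ref{sec:RSW}. The construction identifies the components of the fixed loci of all the $c_n$, and the blow-ups in (b) are made on corresponding components. For non-spin $X$, this is \cite[Theorem 1.1]{JT26}. The companion result on surfaces \cite[Theorem 1.2]{JT26} needs only a few more lines.

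\begin{theorem}\label{thm:surfaces}
For $(X,c)$ as in Theorem~\ref{thm:main}, let $B\subset Q=X/\langle c\rangle$ be the branch surface. There are smooth surfaces $B=B_0,B_1,B_2,\dots$ in $Q$ that are all topologically isotopic, no two of which are smoothly isotopic.
\end{theorem}

Isotopies of surfaces are understood to be ambient.

The non-spin hypothesis enters \cite{JT26} only to absorb a homotopy $4$-sphere that was not then known to be standard. Kang, Park and Taniguchi \cite{KPT26} have since found an involution of Real degree $3$ on the standard $S^4$, and Faber, Murphy and Tange \cite{FMT26} have given a computer-assisted proof that the original sphere is standard. Min \cite{Min26} used the former to construct exotic involutions on $S^2\times S^2$, and announced an extension of \cite{JT26} to a class of spin manifolds. The idea of reaching the spin case in this way is therefore not ours. Standardness of the sphere does not, however, give topological equivalence of the involutions. For that, Min relies on the classification of simple spheres in $\mathbb{CP}^2$ \cite{CO25}, while Jo and Tagliente use surgery theory. This is the step that we replace.

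\subsection*{Outline of the proofs}
The constructions above start from a $2$-knot whose double branched cover $(\Sigma,\iota)$ is a homotopy sphere of Real degree $3$, and take repeated equivariant connected sums with $(\Sigma,\iota)$. Three things must be checked: the degree changes, the smooth manifold does not, and the topological type of the involution does not.

For the third, Jo and Tagliente rewrite the sum as a knot surgery and adapt an argument of Kim and Ruberman \cite{KR08a}. They construct a homotopy equivalence between the exteriors of the branch surfaces and express its normal invariant through an Arf invariant. They then use the vanishing of a Wall group to convert a normal cobordism into an $s$-cobordism.

We sum instead with the \emph{double} $\Sigma\#(-\Sigma)$. If $\Sigma^\circ$ is $\Sigma$ with a ball removed, the double equivariantly bounds the contractible manifold $\Sigma^\circ\times[0,1]$, whose fixed locus is a $3$-ball. The cobordism we need is simply
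\[
W=(X\times[0,1])\ \natural\ (\Sigma^\circ\times[0,1]).
\]
Van Kampen's theorem and excision show that the exterior of its fixed locus is an $h$-cobordism. No knot surgery, normal invariant or Wall group appears, and we need no property of the knot except that $\Sigma$ is a homotopy sphere. Doubling cannot destroy the Real degree, because the degree of $-\Sigma$ is odd. The resulting family is not the one in \cite{JT26}, and we make no claim about a sum with a single copy of $\Sigma$.

The filling of the double is classical \cite{KM63,FM66}. Proving topological equivalence of surfaces from a concordance whose exterior is an $s$-cobordism goes back at least to Kim \cite{Kim06}; see also \cite[Section 4]{KR08b} and \cite{Sun15}. Our contribution is the observation that doubling supplies such a concordance here while preserving the smooth obstruction. The gauge theory follows \cite{Miy23,Bar26,JT26}. In particular, the argument for (a) is that of Jo and Tagliente, which we reprove.

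\subsection*{Organization of the paper}
Section~\ref{sec:top} constructs the $h$-cobordism. Section~\ref{sec:RSW} states the properties of the Real degree that we use and derives two consequences. Section~\ref{sec:proofs} chooses the knot and proves Theorems~\ref{thm:main} and~\ref{thm:surfaces}.

\section{Topological equivalence}\label{sec:top}

By a \emph{pair} we mean a closed simply connected $4$-manifold with an involution whose fixed locus is a nonempty surface. Each fixed point is the center of a \emph{standard ball}, on which the involution is $(z,w)\mapsto(z,-w)$. Connected sums of pairs are formed equivariantly along standard balls, and any choice of balls and of linear gluing map will do. For any space $Y$ with an involution, $Y^*$ denotes the complement of the fixed locus.

Let $K\subset S^4$ be a $2$-knot whose double branched cover $\Sigma$ is a homotopy sphere, and let $\iota$ be the deck involution. Removing the interior of a standard ball from $\Sigma$ leaves a contractible manifold $\Sigma^\circ$ whose fixed locus is a disk. Give
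\[
V=\Sigma^\circ\times[0,1]
\]
the involution $\iota\times\mathrm{id}$, and round its corners. Then $V$ is contractible and its fixed locus is a $3$-ball. Its boundary is the pair
\[
(Z,\zeta):=(\Sigma,\iota)\#(-\Sigma,\iota),
\]
which we call the \emph{double}. The quotient of $V$ is a $5$-ball, and $Z$ is the double cover of $S^4$ branched along the sum $K\#\bar K$ of $K$ with its reversed mirror image.

\begin{theorem}\label{thm:top}
If $(X,c)$ is a pair and $X^*$ is simply connected, then $(X,c)\#(Z,\zeta)$ is topologically equivalent to $(X,c)$.
\end{theorem}

\subsection{Preliminaries}
The only deep input is the topological $s$-cobordism theorem. It takes the following form because finite groups are good and the Whitehead group of $\Z_2$ is zero \cite{Coh73}.

\begin{theorem}[{\cite[Theorem 7.1A]{FQ90}}]\label{thm:FQ}
Let $C$ be a compact $5$-dimensional $h$-cobordism from $C_0$ to $C_1$ with $\pi_1(C)\cong\Z_2$, and let the rest of $\partial C$ be given a product structure $\partial C_0\times[0,1]$. This product structure extends to a homeomorphism $C_0\times[0,1]\to C$ that is the identity on $C_0\times\{0\}$.
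\end{theorem}

\begin{lemma}\label{lem:pi1}
Let $(X,c)$ and $(M,\tau)$ be pairs. If $X^*$ is simply connected and $M^\tau$ is connected, then $(X\#M)^*$ is simply connected.
\end{lemma}

\begin{proof}
Deleting the interior of a standard ball does not change the homotopy type of $X^*$ or $M^*$, since its center is already missing. The two resulting pieces meet in $S^3-S^1$, which deformation retracts to a meridian $\mu$ of the fixed locus. By van Kampen's theorem, $\pi_1((X\#M)^*)$ is the quotient of $\pi_1(M^*)$ by the normal closure of $\mu$. As $M^\tau$ is connected, general position identifies this quotient with $\pi_1(M)=1$.
\end{proof}

\subsection{The $h$-cobordism}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Write $(X',c')=(X,c)\#(Z,\zeta)$. Identify the standard balls in $X\times\{1\}$ and in $\partial V=Z$ that are used to form this sum, call the resulting ball $U$, and set
\[
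W=(X\times[0,1])\cup_U V .
\]
After rounding corners, $W$ is a cobordism with involution from $(X,c)$ to $(X',c')$.

\medskip\noindent\textbf{Step 1: a neighborhood of the fixed locus is a product.}
The fixed locus of $W$ is $X^c\times[0,1]$ with a $3$-ball attached along a disk in its upper boundary. It is therefore again $X^c\times[0,1]$. Its normal bundle is pulled back from $X^c$, and the involution acts by $-1$ on the fibers. So an invariant closed tubular neighborhood $N$ is equivariantly a product $N_0\times[0,1]$, where $N_0$ is a tubular neighborhood of $X^c$ in $X$.

Let $E$ be the closure of $W-N$. It is a cobordism from $E_0=E\cap X$ to $E_1=E\cap X'$, with side boundary $\partial E_0\times[0,1]$. The spaces $E,E_0,E_1$ are deformation retracts of $W^*,X^*,(X')^*$.

\medskip\noindent\textbf{Step 2: $E$ is a simply connected $h$-cobordism.}
We have
\[
W^*=(X^*\times[0,1])\cup_{U^*}V^*,
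\]
and $U^*$ deformation retracts to a meridian $\mu$. As in Lemma~\ref{lem:pi1}, $\pi_1(W^*)$ is the quotient of $\pi_1(V^*)$ by the normal closure of $\mu$, which is $\pi_1(V)=1$. Thus $E$ is simply connected. So is $E_0$, by hypothesis, and so is $E_1$, by Lemma~\ref{lem:pi1}.

Since the fixed locus of $V$ is a ball, the Thom isomorphism shows that $H_*(V,V^*)$ is a single $\Z$ in degree $2$, generated by a normal disk. Since $V$ is contractible, $V^*$ is a homology circle with $H_1$ generated by $\mu$. By excision,
\[
H_*(E,E_0)\cong H_*(W^*,X^*\times[0,1])\cong H_*(V^*,U^*)=0 .
\]
Lefschetz duality gives $H_*(E,E_1)=0$ as well. By Whitehead's theorem, both inclusions $E_i\hookrightarrow E$ are homotopy equivalences.

\medskip\noindent\textbf{Step 3: $W$ is equivariantly a topological product.}
The involution is free on $E$, so $E/\Z_2$ is an $h$-cobordism with fundamental group $\Z_2$. Theorem~\ref{thm:FQ} extends the product structure on its side boundary to a homeomorphism $(E_0/\Z_2)\times[0,1]\to E/\Z_2$. Take the lift $E_0\times[0,1]\to E$ that is the identity on $E_0\times\{0\}$. It commutes with the deck involutions. By uniqueness of path lifting, it agrees on $\partial E_0\times[0,1]$ with the product structure of Step 1. Gluing the two product structures gives an equivariant homeomorphism
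\begin{equation}\label{eq:H}
H\colon X\times[0,1]\longrightarrow W
\end{equation}
that is the identity on $X\times\{0\}$. Its restriction to $X\times\{1\}$ is an orientation-preserving homeomorphism $X\to X'$ conjugating $c$ to $c'$.
\end{proof}

\begin{corollary}\label{cor:isotopy}
In the setting of Theorem~\ref{thm:top}, the branch surface $B\subset Q=X/\langle c\rangle$ is topologically isotopic to $B\#K\#\bar K$.
\end{corollary}

\begin{proof}
The quotient of $W$ is the boundary sum of $Q\times[0,1]$ with a $5$-ball, which is again $Q\times[0,1]$. Hence \eqref{eq:H} descends to a self-homeomorphism of $Q\times[0,1]$. It is the identity at the bottom, and at the top it is a homeomorphism $h$ with $h(B)=B\#K\#\bar K$. In particular $h$ is homotopic to the identity. The group $\pi_1(Q-B)\cong\Z_2$ is generated by a meridian, so $Q$ is simply connected. A self-homeomorphism of a closed simply connected $4$-manifold that is homotopic to the identity is topologically isotopic to it, by Perron \cite{Per86} and Quinn \cite{Qui86} (see also \cite{GGHKP}).
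\end{proof}

\section{Real Seiberg--Witten theory}\label{sec:RSW}

\subsection{The Real degree}
Let $(X,c)$ be a pair with an invariant metric. The number $b_+(X)^{-c}$ is the positive index of the intersection form on the $(-1)$-eigenspace of $c^*$. A \emph{Real spin$^c$ structure} is a spin$^c$ structure $\s$ with an antilinear isometric involution $I$ of its spinor bundles $S^\pm$ that covers $c$ and respects Clifford multiplication. Put $d(\s)=(c_1(\s)^2-\sigma(X))/8$.

If the perturbation is anti-invariant under $c$, the Seiberg--Witten equations are preserved by
\begin{equation}\label{eq:inv}
(A,\psi)\longmapsto(I\circ A\circ I,\ I\psi).
\end{equation}
The fixed solutions are called \emph{Real}, as are the gauge transformations with $u\circ c=\bar u$. The linearized Real equations, with gauge fixing, have index $d(\s)-b_+(X)^{-c}$. When this index is zero, a finite-dimensional approximation of the Real monopole map is a map between spheres of equal dimension. Its degree $\deg_R(X,c,\s)$ is defined up to sign and is invariant under smooth equivalence \cite{Miy23,Bar26}. We use three facts.

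\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R1} A spin$^c$ structure on a pair admits a Real structure exactly when $c^*c_1(\s)=-c_1(\s)$, and the Real structure is then unique up to isomorphism \cite[Proposition 2.2]{Bar26}, \cite[Theorem 2.2]{Miy23}.
\item\label{R2} Suppose $d(\s)=b_+(X)^{-c}=d$. The degree is zero if $d$ is odd, and it is odd if $d=0$. If $d$ is positive and even, it is twice the signed count of Real solutions modulo Real gauge, for any perturbation whose Real solutions are irreducible and regular \cite[Propositions 1.9 and 5.9]{Bar26}.
\item\label{R3} If $d(\s_i)=b_+(X_i)^{-c_i}$ is even for $i=1,2$, then by \cite[Theorem 9.2]{Bar26}
\[
|\deg_R(X_1\#X_2,c_1\#c_2,\s_1\#\s_2)|=|\deg_R(X_1,c_1,\s_1)|\cdot|\deg_R(X_2,c_2,\s_2)| .
\]
\end{enumerate}

As in \cite{JT26}, let $\D(X,c)$ be the set of nonzero values of $|\deg_R(X,c,\s)|$, where $\s$ runs over the Real spin$^c$ structures with $d(\s)=b_+(X)^{-c}$. This set depends only on the smooth equivalence class. By \ref{R2}, $b_+(X)^{-c}$ is even whenever $\D(X,c)\neq\varnothing$.

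A pair that is a homotopy sphere has exactly one Real spin$^c$ structure, with $d=0$. We call the absolute value of its Real degree simply its \emph{degree}. By \ref{R2}, this is an odd number.

\subsection{Computations}

\begin{lemma}\label{lem:multiply}
Suppose $(\Sigma,\iota)$ has degree $3$. Then the degree $m$ of the double $(Z,\zeta)$ is at least $3$, and for every pair $(X,c)$ with $\D(X,c)\neq\varnothing$,
\[
\D\bigl((X,c)\#n(Z,\zeta)\bigr)=m^n\cdot\D(X,c)\qquad(n\geq0).
\]
\end{lemma}

\begin{proof}
The degree of $(-\Sigma,\iota)$ is odd, so $m$ is an odd multiple of $3$ by \ref{R3}. Since $H^2(Z;\Z)=0$, fact \ref{R1} shows that connected sum is a bijection from the Real spin$^c$ structures of $X$ to those of $X\#nZ$. It changes neither $d(\s)$ nor $b_+^{-c}$, and by \ref{R3} it multiplies each degree by $m^n$.
\end{proof}

For symplectic manifolds we need the following theorem of Taubes \cite{Tau94,Tau95}; a detailed proof is in \cite[pp.~432--436]{Sal99}. Let $(X,\omega)$ be a closed symplectic $4$-manifold, with a compatible almost complex structure $J$ and the metric $\omega(\cdot,J\cdot)$. The canonical spin$^c$ structure $\s_\omega$ has $S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $S^-=\Lambda^{0,1}$. Let $u_0=(1,0)\in\Gamma(S^+)$, and let $A_0$ be the unique spin$^c$ connection for which $\nabla_{A_0}u_0$ has no $\Lambda^{0,0}$-component. Write $q$ for the usual quadratic map from spinors to self-dual forms.

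\begin{theorem}[Taubes]\label{thm:Taubes}
For large $t$, the only solution of
\begin{equation}\label{eq:Taubes}
D_A\psi=0,\qquad F_A^+-F_{A_0}^+=q(\psi)-t\,q(u_0)
\end{equation}
up to gauge is $(A_0,\sqrt t\,u_0)$. The linearization $L$ at this solution, with gauge fixing, is an isomorphism.
\end{theorem}

The next statement is a form of \cite[Theorem 3.6]{JT26}.

\begin{proposition}\label{prop:symplectic}
Let $(X,c)$ be a pair with $\D(X,c)\neq\varnothing$. If $c^*\omega=-\omega$ for a symplectic form compatible with the orientation, then $2\in\D(X,c)$.
\end{proposition}

\begin{proof}
The number $b_+(X)^{-c}$ is even, and it is positive because $[\omega]$ is an anti-invariant class of positive square. Polar decomposition of $\omega$ with respect to an invariant metric gives a compatible $J$ with $c^*J=-J$. Then $\omega(\cdot,J\cdot)$ is invariant, and $I\alpha=\overline{c^*\alpha}$ is a Real structure on $\s_\omega$. It fixes $u_0$, and hence also $A_0$, by the uniqueness of $A_0$. So \eqref{eq:inv} preserves the equations \eqref{eq:Taubes} and fixes the solution $(A_0,\sqrt t\,u_0)$.

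Take $t$ large. The isomorphism $L$ intertwines the induced involutions of its source and target, so it restricts to an isomorphism between their fixed subspaces. This restriction is the linearization of the Real equations. Thus the solution is regular as a Real solution, and the index $d(\s_\omega)-b_+(X)^{-c}$ is zero.

Any other Real solution has the form $u\cdot(A_0,\sqrt t\,u_0)$ for a gauge transformation $u$. Its spinor $\sqrt t\,u\,u_0$ is fixed by $I$, which forces $u\circ c=\bar u$. So there is exactly one Real solution up to Real gauge, and \ref{R2} gives $|\deg_R(X,c,\s_\omega)|=2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to choose the knot.

\begin{proposition}\label{prop:knot}
For every closed simply connected $4$-manifold $X$, there is a $2$-knot $K\subset S^4$ whose double branched cover $(\Sigma,\iota)$ is a homotopy sphere of degree $3$, and such that $X\#\Sigma$ and $X\#(-\Sigma)$ are orientation-preservingly diffeomorphic to $X$.
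\end{proposition}

\begin{proof}
Kang, Park and Taniguchi \cite[Lemma 4.3 and Corollary 4.16]{KPT26} exhibit a Cappell--Shaneson $2$-knot in $S^4$ whose double branched cover is diffeomorphic to $S^4$ and has degree $3$. This knot works for every $X$.

For non-spin $X$, the case stated in \cite{JT26}, one can do without \cite{KPT26} and keep their choice of $K$, the $1$-roll spin of the $(-2,3,7)$-pretzel knot. Its cover $\Sigma$ is a homotopy sphere of degree $3$ \cite[Theorems 4.32 and 4.44]{Miy23}, and is a Gluck twist on a $2$-sphere in $S^4$ \cite[Corollary 2.9]{Kuh25}. Hence so is $-\Sigma$, and $X\#(\pm\Sigma)$ is a Gluck twist of $X$ along a sphere lying in a ball. A Gluck twist preserves the oriented diffeomorphism type if the exterior of the sphere contains a simply connected codimension-zero submanifold with odd intersection form \cite[Corollary 1.3]{AY13}. The exterior of the ball is such a submanifold.
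\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X^*$ is simply connected, so is $X$. Thus $(X,c)$ is a pair, and $\D(X,c)\neq\varnothing$ by hypothesis. Choose $K$ as in Proposition~\ref{prop:knot}, and let $(Z,\zeta)$ be the double, of degree $m\geq3$. There are orientation-preserving diffeomorphisms $X\#nZ\cong X$. Use them to transport $c\#n\zeta$ to an involution $c_n$ of $X$, with $c_0=c$.

By Theorem~\ref{thm:top} and induction, each $c_n$ is topologically equivalent to $c$. By Lemma~\ref{lem:multiply},
\[
\D(X,c_n)=m^n\cdot\D(X,c).
\]
These nonempty sets of positive integers have distinct minima, so no two $c_n$ are smoothly equivalent. For $n\geq1$ they do not contain $2$, so Proposition~\ref{prop:symplectic} gives (a).

For (b), put $(\hat X,\hat c)=(X,c)\#k(\CPbar,\kappa)$, with the blow-ups made away from the copies of $Z$. Then $c_n\#k\kappa$ is smoothly equivalent to $\hat c\#n\zeta$. By the preceding paragraph, it suffices to check that $\hat X^*$ is simply connected and that $\D(\hat X,\hat c)\neq\varnothing$. The first follows from Lemma~\ref{lem:pi1}, because $\kappa$ has connected fixed locus $\mathbb{RP}^2$. For the second, let $\mathfrak t$ be a spin$^c$ structure on $\CPbar$ with $c_1(\mathfrak t)^2=-1$. It is Real by \ref{R1}, and $d(\mathfrak t)=0=b_+(\CPbar)^{-\kappa}$, so its degree is odd by \ref{R2}. By \ref{R3}, the degree of $\s\#k\mathfrak t$ is nonzero.
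\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $B_n=B\#n(K\#\bar K)$, the branch surface of $c\#n\zeta$. By Corollary~\ref{cor:isotopy} and induction, each $B_n$ is topologically isotopic to $B$. In particular $\pi_1(Q-B_n)\cong\Z_2$, so the double cover branched along $B_n$ is unique. A smooth isotopy from $B_n$ to $B_{n'}$ would end in an orientation-preserving diffeomorphism $(Q,B_n)\to(Q,B_{n'})$, which we may take to be a bundle isometry on tubular neighborhoods. It would lift to a smooth equivalence between $c_n$ and $c_{n'}$, so $n=n'$.
\end{proof}

\end{document}
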